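\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\ch}{\mathrm{ch}}

\title[Counting covers with a given Prym--Tyurin variety]{{\bf Counting the $W(E_6)$-covers with a given Prym--Tyurin variety}\\
{\tiny A formula and a congruence for the degree of the uniformization of $\sA_6$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

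\begin{document}

\begin{abstract}
We give a closed formula, in the class algebras of eight Weyl groups, for the degree of the Prym--Tyurin map which uniformizes $\sA_6$. We do not evaluate the formula numerically, but we prove by independent methods that the degree is congruent to $595$ modulo $5005$. In particular, the map is not birational.
\end{abstract}
\maketitle

\section*{Introduction}

Abelian varieties of small dimension can be studied by means of curves. A general principally polarized abelian variety is a Jacobian up to dimension three, and a Prym variety up to dimension five. In dimension five there are finitely many such presentations, and Donagi--Smith \cite{DS} found that there are $27$. This paper concerns the corresponding count in dimension six.

\smallskip

Let $\Hur$ be the Hurwitz space of Galois covers of $\bP^1$ with group $W(E_6)$, branched at $24$ unordered points with a reflection as local monodromy at each. Kanev \cite{Kanev} attached a principally polarized abelian sixfold to such a cover. This defines the Prym--Tyurin map
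$$PT:\Hur\to\sA_6$$
between spaces of dimension $21$. Alexeev--Donagi--Farkas--Izadi--Ortega \cite{ADFIO,ADFIO2} proved that it is generically finite. We ask for its degree $d$, the number of isomorphism classes of covers which give a fixed general sixfold.

The answer requires some notation. For an element $w$ of a Weyl group $\Gamma$, acting on the reflection representation, put
$$\det(q-w)=\prod_{m\ge1}(q^m-1)^{a_m(w)},\qquad f_k(w)=\sum_m a_m(w)\,m^{-k}.$$
We use the following operators on the center $Z$ of $\bQ[\Gamma]$. The operator $K$ is multiplication by the sum of the reflections, $F_k$ sends $\sum c_ww$ to $\sum f_k(w)c_ww$, and $F_k^{(j)}=(\mathrm{ad}\,K)^jF_k/j!$. We set $O_k^{(l)}=F_k^{(l)}$ for $l>k+1$, and
$$O_k^{(k+1)}(v)=F_k^{(k+1)}(v)-v\cdot F_k^{(k+1)}(1).$$
Writing $\langle T\rangle$ for the coefficient of the identity in $T(1)$, we define
$$c(\Gamma)=\sum_{\substack{i+j+l=24\\ i,j\ge0,\ l\ge 12}}\Bigl\langle\bigl[F_3^{(i)},[F_7^{(j)},O_{11}^{(l)}]\bigr]\Bigr\rangle .$$

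\begin{mainthm}
{\rm(i)} The degree of the Prym--Tyurin map is
\begin{align*}
d=\frac{616}{5}\bigl(&c(E_6)-27c(D_5)-36c(A_5)+90c(D_4)\\
&+432c(A_4)-1620c(A_3)+2400c(A_2)-1836c(A_1)\bigr).
\end{align*}
{\rm(ii)} We have $d\equiv 595\pmod{5005}$. In particular, a general principally polarized abelian sixfold comes from at least $595$ different covers.
\end{mainthm}

Part (i) is an exact expression in rational matrices of size at most $25$. We have not carried out its evaluation, so we stop short of the decimal value of $d$, and we do not claim that $d=595$. The proof of (ii) does not use (i) and can be checked by hand.

\smallskip

To our knowledge, no formula for $d$ and no lower bound other than $d\ge1$ has appeared. The closest work is that of Len--Molcho--Nabijou \cite{LMN}. They give a recursive algorithm for Hodge integrals on spaces of admissible covers, apply it to double and triple covers, and recover the known degrees of Prym maps, including $27$. They also ask for closed formulas. Theorem \ref{commutator} gives one for a family of triple Hodge integrals, for every Weyl group and in every genus. For computations of the degree of a moduli map as a ratio of intersection numbers and through twisted stable maps, see also Cadman--Laza \cite{CL}. Congruences for Gromov--Witten invariants were obtained from finite group actions by Gu\'er\'e \cite{Guere}.

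\smallskip

We use three methods, all based on degenerating the cover. The first writes $d$ as a ratio of intersection numbers. We represent the class of a point by $\ch_{11}\ch_7\ch_3$ of the Hodge bundle. The first factor vanishes unless one component of a degenerate cover carries the whole abelian variety, and this collapses the Riemann--Roch computation to a double commutator. The second method exhibits automorphisms of order $5$ and $7$ of abelian sixfolds which lift to no cover, even a degenerate one, and shows that $35\mid d$. The third method works at points with an automorphism of order $13$ or $11$. There the invariant covers are nodal and can be listed, and they determine $d$ modulo $143$. The computation modulo $13$ also gives a new proof that $PT$ is dominant.

\smallskip

We work over $\mathbb C$. For $w$ in a Weyl group $W$ with reflection representation $V$, we put $U_w=\mathrm{im}(w-1)$ and $\ell(w)=\dim U_w$. If $s$ is a reflection, then one of $U_w$, $U_{ws}$ is a hyperplane in the other. This fact, the names of the conjugacy classes and the orders of centralizers can be found in Carter \cite{Carter}.

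\section{First Method: Hodge Integrals}\label{sec:m1}

\subsection{The degree as a ratio}\label{ratio}
Let $W$ be a Weyl group of rank $r$. Admissible $W$-covers $C\to R$ of pointed rational curves, or equivalently twisted stable maps to $BW$, form a smooth proper Deligne--Mumford stack \cite{ACV}. It carries the Hodge bundle $\bE=\mathrm{Hom}_W(V,H^0(\omega_C))$. If a smooth cover has monodromy $(w_1,\dots,w_n)$, the rank $g$ of $\bE$ is given by
\begin{equation}\label{genus}
2g=\sum\ell(w_i)-2\dim\Bigl(\sum U_{w_i}\Bigr).
\end{equation}
We call $g$ the \emph{genus} and $\sum U_{w_i}$ the \emph{span} of the cover. If $R$ is nodal, the genera of the covers of its components add up to at most the genus of a smoothing.

For odd $k$ put $P_k=(k+1)!\,\ch_k(\bE)/B_{k+1}$, where $B_{k+1}$ is the Bernoulli number. As $\bE$ is the Hodge bundle of a family of semiabelian varieties, it satisfies Mumford's relation $c(\bE)c(\bE^\vee)=1$. We use the following standard consequences (see \cite{vdG,FP}):
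\begin{equation}\label{mumford}
\ch_k(\bE)=0\ \text{ for }k>2g-1,\qquad (2g-1)!\,\ch_{2g-1}(\bE)=(-1)^{g-1}\lambda_g\lambda_{g-1}.
\end{equation}

Let $\overline{\sH}_{W,g}$ be the closure of the stack of covers with span $V$ and with $2g+2r$ unordered branch points, each having a reflection as monodromy.

\begin{prop}\label{degratio}
For $W=W(E_6)$ we have $\displaystyle\int_{\overline{\sH}_{W,6}}P_{11}P_7P_3=\frac{2d}{25546752}$.
\end{prop}

\begin{proof}
The class $\lambda_6\lambda_5$ annihilates $\lambda_6$ and $\lambda_5$. We may therefore apply (\ref{mumford}) successively in ranks $6$, $4$ and $2$, and get $11!\,7!\,3!\,\ch_{11}\ch_7\ch_3=-\lambda_1\cdots\lambda_6$. By Hirzebruch--Mumford proportionality \cite{Mumford,vdG}, the integral of $\lambda_1\cdots\lambda_6$ over a toroidal compactification of the stack $\sA_6$ is $\prod_{i=1}^6|B_{2i}|/4i$. Hence
$$\int_{\overline{\sA}_6}P_{11}P_7P_3=\frac1{2^6}\cdot\frac{B_2}{2}\cdot\frac{B_6}{6}\cdot\frac{B_{10}}{10}=\frac{1}{25546752}.$$
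A general cover in $\Hur$ has no automorphisms, so $PT$ has degree $2d$ as a map of stacks. After the indeterminacy of $PT$ is resolved, the Hodge bundle pulls back to $\bE$. This gives the contribution of $\Hur$.

On the other components of $\overline{\sH}_{W,6}$ the monodromy group has type $A_5A_1$ or $3A_2$. There $\bE$ is a sum of Hodge bundles of curves of total genus $6$. These curves have at most $15$ moduli, so the integral vanishes.
\end{proof}

\subsection{Riemann--Roch in operator form}
Let $\Gamma\subseteq W$ be a parabolic subgroup. We compute $f_k$ and $\bE$ from the representation $V$ of $W$. This changes $f_k$ by a constant and does not affect commutators.

Consider the genus zero Gromov--Witten theory of $B\Gamma$, with the class $\exp(\sum s_kP_k)$ inserted in every integral. We multiply the integrals by $|\Gamma|$, so that the pairing $(u,v)$ on $Z$ is the coefficient of the identity in $uv$. For $t\in Z$ define $S=S(s,t,z)$ by
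$$(Su,v)=(u,v)+\sum_{n\ge1}\frac1{n!}\Bigl\langle\frac{u}{z-\psi},v,t,\dots,t\Bigr\rangle_{0,n+2},$$
where $\psi$ is pulled back from $\overline{\sM}_{0,n+2}$. The derivative of $S$ with respect to $t$ in a direction $v$ is $z^{-1}v*S$, where $*$ is the quantum product, and $S(1)=1+t/z+O(z^{-2})$. At $s=0$ the product $*$ is that of $Z$, and $S=e^{t/z}$ (see \cite{JK}). With $\partial_k=\partial/\partial s_k$, put
$$G_k=z^kSF_kS^{-1},\qquad M_k=\partial_kS\cdot S^{-1},\qquad N_k=G_k+M_k.$$

\begin{lemma}\label{qrr}
The operator $N_k$ has at most a simple pole at $z=0$. At $s=0$ and $t=xK$,
$$G_k=\sum_{j\ge0}x^jz^{k-j}F_k^{(j)},\qquad M_k=-\sum_{l>k}x^lz^{k-l}O_k^{(l)}.$$
\end{lemma}

\begin{proof}
If $e^{2\pi i\alpha_j}$, with $0\le\alpha_j<1$, are the eigenvalues of $w$, the multiplication formula for Bernoulli polynomials gives $\sum_jB_{k+1}(\alpha_j)=B_{k+1}f_k(w)$. The quantum Riemann--Roch theorem of Coates--Givental and Tseng \cite{CG}, \cite[Thm 4.2.1]{Tseng} therefore says that the Lagrangian cone of the theory is obtained from the cone at $s=0$ by applying $\exp(\sum s_kz^kF_k)$. The tangent spaces of the cone are the spaces $S^{-1}Z[z]$. Hence for some $v\in Z$, depending on $s$ and $t$, the operator
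$$S(s+\epsilon e_k,t)\,(1+\epsilon z^kF_k)\,S(s,t+\epsilon v)^{-1}$$
is regular in $z$ modulo $\epsilon^2$. In other words, $N_k-z^{-1}v*$ is regular.

Now $M_k$ involves only negative powers of $z$, and $M_k(1)=O(z^{-2})$. So $v$ is the residue of $G_k(1)$, and $M_k$ is $z^{-1}v*$ minus the polar part of $G_k$. Substituting $S=e^{xK/z}$ gives the formulas.
\end{proof}

\subsection{The double commutator}

\begin{thm}\label{commutator}
Let $W$ be a Weyl group of rank $r$, let $k=2g-1\ge1$, and let $a,b$ be odd positive integers with $a+b=2r-2$. Put $n=2g+2r$. Then
$$\int_{\overline{\sH}_{W,g}}P_kP_aP_b=\frac1{2|W|}\sum_{\Gamma}\mu(\Gamma,W)\sum_{\substack{i+j+l=n\\ i,j\ge0,\ l>k}}\Bigl\langle\bigl[F_b^{(i)},[F_a^{(j)},O_k^{(l)}]\bigr]\Bigr\rangle_\Gamma,$$
where $\Gamma$ runs over the lattice of parabolic subgroups and $\mu$ is its M\"obius function.
\end{thm}

\begin{proof}
If $T$ is an expression in the operators above, let $\Lambda(T)$ be the coefficient of $x^nz^{-3}$ in $\sum_\Gamma\mu(\Gamma,W)\langle T\rangle_\Gamma$, at $s=0$ and $t=xK$.

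{\bf Step 1} (Products which vanish). Let $T$ be a product of operators $S^{\pm1}$, $z^mF_m$ and $s$-derivatives of $S$. The coefficient of $x^n$ in $\langle T\rangle_\Gamma$ is a sum of integrals over $\Gamma$-covers of chains of rational curves. It is thus a sum over $n$-tuples of reflections in $\Gamma$ with product $1$, cut into consecutive blocks, with weights which do not depend on $\Gamma$. M\"obius inversion retains exactly the tuples with span $V$. For these, the genera of the blocks add up to at most $g$.

By (\ref{mumford}), a block carrying $P_k$ contributes only if its genus is at least $g$. A block carrying $P_a$ or $P_b$ contributes only if its genus is positive. Therefore $\Lambda(T)=0$ whenever $\partial_k$ occurs in one factor of $T$ and $\partial_a$ or $\partial_b$ occurs in another. We write $\sim$ for equality modulo such products.

{\bf Step 2} (The third derivative). Put $M_{ak}=\partial_a\partial_kS\cdot S^{-1}$ and $M_{bak}=\partial_b\partial_a\partial_kS\cdot S^{-1}$. Differentiating the identity $\partial_mS=N_mS-z^mSF_m$, we obtain
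\begin{align*}
M_{ak}&=\partial_kN_a+N_aM_k-M_kG_a,\\
M_{bak}&=\partial_a\partial_kN_b+(\partial_aN_b)M_k+(\partial_kN_b)M_a+N_bM_{ak}-M_{ak}G_b.
\end{align*}
Since $N_m-G_m=M_m$, it follows that
$$M_{bak}\sim\partial_a\partial_kN_b+[N_b,\partial_kN_a]+[G_b,[G_a,M_k]].$$
By Lemma \ref{qrr}, the first two terms have poles of order at most two. Hence $\Lambda(M_{bak})=\Lambda([G_b,[G_a,M_k]])$. By the same lemma, this is the negative of the double sum in the statement.

{\bf Step 3} (Its matrix coefficient). Let $I$ be $|W|$ times the integral in the statement. We have $S^{-1}(1)=1-xK/z+x^2K^2/2z^2-\cdots$. So $\Lambda(M_{bak})$ is the sum of three integrals of $P_kP_aP_b$ with two extra markings, whose insertions are $(\psi^2,1)$, $(-K\psi,1)$ and $(K^2/2,1)$. By the string and dilaton equations these equal $(n-2)I$, $-nI$ and $0$. Thus $\Lambda(M_{bak})=-2I$.
\end{proof}

\begin{remark}
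As a check on the normalization, take $W=S_3$ and $a=b=1$. The right hand side becomes
$$\frac{-1}{6(2g-1)!}\int_0^1y^{2g}\Bigl((2^{2g+1}-2)(36y^2-64y+28)-\tfrac14(3^{2g+1}-3)(81y^2-128y+49)\Bigr)dy.$$
This vanishes for $g\le3$, as it must for dimension reasons, and equals $1/630$ for $g=4$. The last value agrees with the two trigonal pencils on a general curve of genus $4$ and with $\int_{\overline{\sM}_4}\lambda_2\lambda_3\lambda_4=1/87091200$ (see \cite{FP}).
\end{remark}

\begin{corollary}
Part {\rm(i)} of the Main Theorem holds.
\end{corollary}

\begin{proof}
As $|W(E_6)|=51840$, Proposition \ref{degratio} and Theorem \ref{commutator} give $d=\frac{616}5\sum\mu(\Gamma,W)c(\Gamma)$. For a product of two groups, each operator in the definition of $c$ is a sum of operators acting on the two tensor factors of $Z$. Hence $c(\Gamma_1\times\Gamma_2)=c(\Gamma_1)+c(\Gamma_2)$.

The proper nontrivial parabolic subgroups are listed below, with their number and the value of $\mu$. Up to sign, $\mu$ is the product of the exponents of the restricted arrangement \cite{OT}.
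$$\begin{array}{c|ccccccc}
\text{type}&A_1&2A_1&A_2&3A_1&A_2A_1&A_3&A_2\,2A_1\\\hline
\text{number}&36&270&120&540&720&270&1080\\
\mu&-1120&140&100&-20&-20&-12&4
\end{array}$$
$$\begin{array}{c|cccccccc}
\text{type}&2A_2&A_3A_1&A_4&D_4&2A_2\,A_1&A_4A_1&A_5&D_5\\\hline
\text{number}&120&540&216&45&360&216&36&27\\
\mu&5&3&3&2&-1&-1&-1&-1
\end{array}$$
Collecting irreducible factors gives the stated coefficients.
\end{proof}

\section{Second Method: Automorphisms Which Do Not Lift}\label{sec:m2}

From now on $W=W(E_6)$.

\subsection{The degree modulo a prime}\label{setup}
Let $\sH^c$ be the open substack of the closure of $\Hur$ where the genera of the components $R_i$ of $R$ add up to $6$. This is the locus where the limit of the Prym--Tyurin varieties has no toric part (cf.\ \cite{ADFIO}). The period map therefore extends to a proper morphism $PT:\sH^c\to\sA_6$. For $h\in\sH^c$ we have
\begin{equation}\label{split}
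H^1(PT(h),\bQ)=\bigoplus H_i,\qquad H_i=\mathrm{Hom}_W(V,H^1(C_i,\bQ)),
\end{equation}
where $C_i$ is the part of $C$ over $R_i$.

Let $Y$ be the moduli space of sixfolds with level $3$ structure, and let $X=\sH^c\times_{\sA_6}Y$. The projection $f:X\to Y$ is proper of degree $2d$. An automorphism $\sigma$ of prime order $p$ of a sixfold $A$ defines an element of $\mathrm{Sp}_{12}(\bF_3)$. This element acts on $X$ and $Y$ and fixes a point $y\in Y$ over $A$. A fixed point of $X$ over $y$ consists of a cover $h$, an isomorphism $PT(h)\cong A$, and an automorphism $\tau$ of $h$ which induces $\sigma$.

\begin{lemma}\label{localization}
Let $\bZ/p$ act on a complex orbifold $X$ whose isotropy groups have order prime to $p$, and on a complex manifold $Y$ of the same dimension. Let $f:X\to Y$ be proper and equivariant. Let $Y_0$ be a fixed component of $Y$, and let $X_0$ be the fixed locus over it. Then
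$$\frac{\deg f}{e(N_{Y_0})}=f_*\frac{1}{e(N_{X_0})}$$
in the localized equivariant cohomology of $Y_0$ with coefficients in $\bF_p$.
\end{lemma}

\begin{proof}
By the hypothesis on isotropy, Poincar\'e duality and the Thom isomorphism hold on $X$ with coefficients in $\bF_p$. The localization theorem \cite{Quillen,AB} writes $1$ as the push-forward of $1/e(N)$ from the fixed locus. Now apply $f_*$, restrict to $Y_0$, and use $f_*1=\deg f$.
\end{proof}

\subsection{Divisibility by $5$ and $7$}

\begin{prop}\label{div35}
The degree $d$ is divisible by $35$.
\end{prop}

\begin{proof}
Let $J$ be the Jacobian of $y^2=x^p+1$, with its automorphism $\zeta$ of order $p$. For $p=7$ let $\sigma=(\zeta,\zeta^{-1})$ act on $J^2$, and for $p=5$ let $\sigma=(\zeta,\zeta,\zeta^{-1})$ act on $J^3$. These pairs have $3$ and $4$ moduli respectively. Let $(A,\sigma)$ be a very general deformation. Then $\sigma$ has no invariants in $H^1(A,\bQ)$. Moreover $H^1(A,\bQ)$ has no proper nonzero $\sigma$-stable Hodge substructure, since pairs with such a substructure lie in countably many families of dimension $0$ if $p=7$, and at most $2$ if $p=5$.

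Suppose that $A=PT(h)$ and that $\sigma$ is induced by an automorphism $\tau$ of $h$. We may assume that the order of $\tau$ is a power of $p$. If $\tau$ permuted the nonzero summands of (\ref{split}) nontrivially, then $\sigma$ would have invariants. So each summand is stable, and there is only one, say $H_0$. There are two cases.

If $\tau$ rotates $R_0$, the special points of $R_0$ consist of at most two fixed points and at most $\lfloor 24/p\rfloor$ free orbits. Such configurations have at most $2$ moduli for $p=7$, and at most $3$ for $p=5$.

If $\tau$ is the identity on $R_0$, it acts on $H_0$ through a nontrivial element $w\in W$ of $p$-power order which commutes with the monodromy on $R_0$. Then $p=5$, and $H_0$ comes from the local system with fiber $U_w$, which has rank one over $\bQ(\zeta_5)$. If this local system has $k$ singular points, then $12=4k-8$. So $k=5$, and there are $2$ moduli.

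In both cases there are too few moduli, a contradiction. Thus $\sigma$ has no fixed point over $y$ on the coarse space of $X$, nor on an equivariant resolution of it. Lemma \ref{localization}, applied to this resolution over a neighborhood of $y$, gives $p\mid 2d$.
\end{proof}

\section{Third Method: Localization at CM Points}\label{sec:m3}

In this section $p$ is $13$ or $11$. If $\sigma$ has order $p$ on a principally polarized abelian variety $B$ of dimension $(p-1)/2$, its weights on $\mathrm{Lie}\,B$ form a CM type $\Phi\subset\bF_p^*$. Each CM type belongs to a unique pair $(B,\sigma)$, because $\bQ(\zeta_p)$ has class number one and its real subfield has units of all signatures. The centralizer of $\sigma$ in the automorphism group of the polarized variety $B$ has order $2p$.

We apply Lemma \ref{localization} at $A=B$ for $p=13$, and at $A=B\times E$ for $p=11$, where $E$ is a general elliptic curve. In both cases, every nontrivial character of $\bZ/p$ occurs once in $H^1(A,\mathbb C)$.

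\subsection{The invariant covers}
An \emph{edge} is a pair $(u,w)$ of elements of $W$ such that $u^{-1}w$ is a reflection and $\ell(w)=\ell(u)+1$. Put
$$\phi_w(k)=\sum_m a_m(w)\Bigl\lfloor\frac{mk}p\Bigr\rfloor,\qquad \Phi(u,w)=\{0<k<p:\phi_w(k)=\phi_u(k)\}.$$

\begin{lemma}\label{fixed}
The isotropy groups of $X$ have order prime to $p$. Suppose that $\tau$ is an automorphism of order $p$ of $h\in\sH^c$ for which each nontrivial character occurs once in $H^1(PT(h))$. Then:
\begin{enumerate}
\item $\tau$ acts nontrivially on exactly one component $R_0$. Apart from $0$ and $\infty$, the special points of $R_0$ are $p$ of the branch points.
\item The cover of $R_0$ is pulled back by $x\mapsto x^p$ from a cover with monodromy $(u,u^{-1}w,w^{-1})$ at $(0,1,\infty)$, where $(u,w)$ is an edge.
\item The rotation $x\mapsto\zeta_px$ acts on $H_0$ with CM type $\Phi(u,w)$.
\end{enumerate}
\end{lemma}

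\begin{proof}
Let $\tau$ be any automorphism of order $p$. Since $p\nmid|W|$, it acts nontrivially on the tree $R$, so it rotates some component $R_0$. The cover descends to $R_0/\tau$. Let $w_1,\dots,w_\nu$ be the monodromies at the free orbits of special points. By stability, $\nu\ge1$.

No $w_i$ is trivial. Otherwise we could cut off $p$ tails along nodes with trivial monodromy. Each tail has nonzero span, so (\ref{genus}) would bound the sum of all the genera by $12-p<6$.

A nontrivial eigenspace of $\tau$ in $H_0$ is the cohomology of a twist of $V$ on $R_0/\tau$ which has no local invariants at $0$ or $\infty$. Its dimension is therefore $\sum\ell(w_i)\ge1$. Thus $\tau$ acts nontrivially on $PT(h)$, which proves the first assertion.

Under the hypothesis on characters, only one component is rotated, $\nu=1$, and $w_1$ is a reflection. If the free orbit consisted of nodes, each of the $p$ tails would have at least three branch points, which is too many. This proves (1), and (2) follows after exchanging $0$ and $\infty$ if necessary.

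By the Chevalley--Weil formula, the weight $k$ occurs with multiplicity
$$\tfrac12+\sum_j\Bigl\{\tfrac kp+\alpha_j(w)\Bigr\}-\sum_j\Bigl\{\tfrac kp+\alpha_j(u)\Bigr\}=1-\phi_w(k)+\phi_u(k).$$
Here $\{\cdot\}$ is the fractional part, and the $\alpha_j$ are as in the proof of Lemma \ref{qrr}. This proves (3).
\end{proof}

Conversely, any cover in $\sH^c$ of this shape admits the rotations of $R_0$ as automorphisms. For $p=11$ its Prym--Tyurin variety is a product $B\times E'$. Indeed, the index in $H_1(PT(h),\bZ)$ of the sum of the two corresponding sublattices divides $11$ and is a square.

The rest of $R$ consists of two trees, attached at $0$ and $\infty$, with $j_1$ and $j_2$ branch points. Here $j_1+j_2=24-p$. Their covers are described by factorizations of $u^p$ and $w^{-p}$ into reflections. These elements are conjugate to $u$ and $w$ in the respective parabolic closures, so we may count factorizations of $u$ and $w$ instead.

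Suppose that $\tau$ is $x\mapsto\zeta_p^mx$, and set the equivariant parameter equal to $1$. The normal bundle of the fixed locus consists of the deformations of $R_0$, with weights $1,\dots,p-1$, and the smoothings of the two nodes. As usual, the orders of the twisted nodes cancel against their automorphisms. By Wilson's theorem we must therefore integrate
\begin{equation}\label{euler}
\frac{-1}{(m-\psi_1)(-m-\psi_2)}
\end{equation}
over $\overline{\sM}_{0,j_1+1}\times\overline{\sM}_{0,j_2+1}$, once for each edge and each pair of factorizations. The weight of each such term is $1/(p\,|W|\,j_1!\,j_2!)$ times the number of equivariant isomorphisms $PT(h)\cong A$.

Table \ref{floors} lists $\phi_w(1),\dots,\phi_w(\frac{p-1}2)$ for all classes in $W$. The symbol $2\cdot8/4$ stands for $(q^2-1)(q^8-1)/(q^4-1)$, and so on. Extra factors of type $A_1$ change $\ell$ but not these values.

\begin{table}[htb]
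$$\begin{array}{c|c|c|c|c}
\text{class}&\det(q-w)&\ell\text{, allowing factors }A_1&p=13&p=11\\\hline
1&1^6&0\text{ to }4&000000&00000\\
A_2&1^3\cdot3&2,3,4&000011&00011\\
2A_2&3^2&4,5&000022&00022\\
3A_2&3^3/1^3&6&000033&00033\\
A_3&1^2\cdot4&3,4,5&000111&00111\\
A_4&1\cdot5&4,5&001112&00112\\
A_5&6&5,6&001122&01122\\
D_4&1\cdot2\cdot6/3&4&001111&01111\\
D_4(a_1)&1^2\cdot4^2/2^2&4&000222&00222\\
D_5&2\cdot8/4&5&011122&01112\\
D_5(a_1)&1\cdot4\cdot6/(2\cdot3)&5&001222&01222\\
E_6&2\cdot3\cdot12/(1\cdot4\cdot6)&6&011123&11123\\
E_6(a_1)&9/3&6&012223&01223\\
E_6(a_2)&1\cdot6^2/(2^2\cdot3)&6&002233&02233
\end{array}$$
\caption{The values of $\phi_w$}\label{floors}
\end{table}

Let $L(w)$ be the number of factorizations of $w$ into $\ell(w)$ reflections, divided by $\ell(w)!$. The values we need are the following (see \cite[\S2]{DLM}).
$$\begin{array}{c|cccccccc}
w&A_3&A_4&A_5&D_4&D_4(a_1)&D_5&D_5(a_1)&E_6\\\hline
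L(w)&8/3&125/24&54/5&27/4&8&256/15&108/5&288/5
\end{array}$$
We also recall that if $w$ is a Coxeter element with Coxeter number $\eta$, each node of the Dynkin diagram accounts for $\eta/2$ edges $(u,w)$. The type of $u$ is obtained by deleting that node.

\subsection{Computation modulo $13$}

\begin{prop}\label{mod13}
We have $d\equiv10\pmod{13}$.
\end{prop}

\begin{proof}
Take $\Phi=\{1,3,4,5,7,11\}$, whose stabilizer in $\bF_{13}^*$ is trivial. Every $\Phi(u,w)$ contains $1$. The six multiples of $\Phi$ which contain $1$ correspond to the following values of $\phi_w-\phi_u$, the first being $\Phi$ itself:
$$010001,\quad 001110,\quad 011110,\quad 011010,\quad 011000,\quad 010000.$$
By Table \ref{floors}, the only solution with $\ell(w)=\ell(u)+1$ is $(u,w)=(A_5,E_6)$, and then $m=1$. Since $j_1+j_2=11$, we have $j_1=5$ and $j_2=6$.

There are $|W|/12$ Coxeter elements, each on six such edges. The integral of (\ref{euler}) is $1$, and there are $26$ isomorphisms $PT(h)\cong A$. The point $y$ is an isolated fixed point, with tangent space $\mathrm{Sym}^2\mathrm{Lie}\,B$ and Euler class
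$$\prod_{k\le k'\text{ in }\Phi}(k+k')\equiv8\pmod{13}.$$
Lemma \ref{localization} now gives
$$2d\equiv8\cdot\frac{26}{13}\cdot\frac6{12}\cdot\frac{54}5\cdot\frac{288}5\equiv20\pmod{13}.\qedhere$$
\end{proof}

\subsection{Computation modulo $11$}

\begin{prop}\label{mod11}
We have $d\equiv1\pmod{11}$.
\end{prop}

\begin{proof}
Take $\Phi=\{1,3,4,5,9\}$, the set of squares. The fixed component through $y$ is a curve, along which $E$ varies. We compare the parts of degree zero on this curve in Lemma \ref{localization}. The product of the normal weights is
$$\prod_{k\le k'\text{ in }\Phi}(k+k')\cdot\prod_{k\in\Phi}k\equiv1\pmod{11}.$$

{\bf Step 1} (The fixed components). The multiples of $\Phi$ correspond to $\phi_w-\phi_u=01000$ or $10111$. By Table \ref{floors}, the edges are those of types
$$(A_3,D_4),\qquad(A_4,D_5),\qquad(D_4(a_1),D_5(a_1)).$$
Each occurs for the five values $m\in\Phi$. A given $w$ lies on $9$, $8$ and $3$ such edges respectively. In the last case, they come from the three ways of cutting a fixed point off the negative $3$-cycle of the signed permutation $w$. The centralizers of $w$ in $W$ have orders $36$, $8$ and $12$.

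Let $U_1\supseteq U_u$ and $U_2\supseteq U_w$ be the spans of the two trees, so that $U_1+U_2=V$. The monodromy group is then all of $W$, since it has rank $6$ and contains $W(D_4)$. By (\ref{genus}), the genera of the two trees add up to $1+\ell(u)-\dim(U_1\cap U_2)$. So we need $U_1\cap U_2=U_u$. One tree then has genus zero, and the other has genus one and carries $E$.

{\bf Step 2} (The integrals). Let $W_i$ be the parabolic subgroup with span $U_i$, and let $n_i$ be its number of reflections. Put $j=2\dim U_1-\ell(u)$. Let $h_1$ be the number of factorizations of $u$ into $j$ reflections with span $U_1$, divided by $j!$. Define $h_2$ in the same way from $w$ and $U_2$. If the $i$th tree has genus zero, it contributes $h_i$, times a power of $\pm m$.

If it has genus one, we must integrate $\psi_i^{j_i-3}$ over a fiber of the $j$-invariant of $E$. We move this fiber to infinity. The class $\psi_i^{j_i-3}$ vanishes on every boundary divisor except those on which just two branch points collide. On such a divisor, $E$ degenerates exactly when the two reflections are equal and the remaining ones still span $U_i$.

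In that case the other $22$ reflections generate $W$, so we are on the boundary divisor $D_0$ of the Hurwitz space. The map $PT$ is generically unramified along $D_0$ \cite[Thm 1.4]{ADFIO2}. A half twist of the two points therefore acts by a primitive transvection, and the $j$-invariant has a double pole once the points are ordered. The contribution is thus
$$\frac1{j_i!}\cdot2\binom{j_i}2\cdot n_i\cdot(j_i-2)!\,h_i=n_ih_i.$$

The total power of $m$ is $m^{-10}=1$. As $j_2\equiv\ell(w)\pmod 2$, the sign from (\ref{euler}) is $(-1)^{\ell(w)}$ if the first tree carries $E$, and the opposite if the second does. There are $44$ isomorphisms $PT(h)\cong B\times E$. Hence
\begin{equation}\label{sigma}
2d\equiv5\cdot\frac{44}{11}\cdot\Sigma,\qquad\Sigma=\frac1{|W|}\sum_{(u,w)}(-1)^{\ell(w)}\sum_{U_1,U_2}h_1h_2\,(n_1-n_2).
\end{equation}

{\bf Step 3} (The sum). We first list the pairs $(U_1,U_2)$. A subsystem $D_4$ lies in three subsystems $D_5$. A subsystem $A_4$ lies in two of type $D_5$, one $A_5$ and one $A_4A_1$. Modulo $A_3$, the remaining roots lie on eight lines, which in suitable coordinates are:
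\begin{itemize}
\item $e_1$ and $e_2$, of type $D_4$, with $6$ reflections each;
\item $e_1\pm e_2$, of type $A_3A_1$, with one reflection each;
\item $\pm e_1\pm e_2+e_3$, of type $A_4$, with $4$ reflections each.
\end{itemize}
For the edge $(A_3,D_4)$ we may take $U_w/U_u$ to be the line $e_1$.

In each case that occurs, a factorization with span $U_i$ generates $W_i$. The elements $u$ and $w$ are parabolic quasi-Coxeter, so the formula of Douvropoulos--Lewis--Morales \cite{DLM} applies. It states that $h_1=L(u)\rho_1$, where $\rho_1$ is the number of sets of $\dim(U_1/U_u)$ reflections which generate $W_1$ together with the parabolic closure $W_u$ of $u$, multiplied by $I(W_u)/I(W_1)$. Here $I$ is the determinant of the Cartan matrix. Similarly $h_2=L(w)\rho_2$. We obtain the following.
$$\begin{array}{c|c|c|c|c}
(u,w)&(W_1,W_2)&\text{number}&\rho_1\rho_2&n_1-n_2\\\hline
(A_3,D_4)&(A_3,E_6)&1&256&-30\\
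&(D_4,D_5)&2&48&-8\\
&(A_4,D_5)&8&128/5&-10\\
&(A_3A_1,D_5)&4&4&-13\\
&(D_5,D_4)&2&64&8\\
&(A_5,D_4)&2&16&3\\
&(A_4A_1,D_4)&4&8/5&-1\\\hline
(A_4,D_5)&(A_4,E_6)&1&64/3&-26\\
&(D_5,D_5)&1&25/2&0\\
&(A_5,D_5)&1&25/6&-5\\
&(A_4A_1,D_5)&1&1/2&-9\\\hline
(D_4(a_1),D_5(a_1))&(D_4,E_6)&1&64/3&-24\\
&(D_5,D_5)&2&8&0
\end{array}$$
The three blocks sum to $-47952/5$, $-580$ and $-512$. Therefore
\begin{align*}
\Sigma&=-\frac9{36}\cdot\frac83\cdot\frac{27}4\cdot\frac{47952}5+\frac88\cdot\frac{125}{24}\cdot\frac{256}{15}\cdot580+\frac3{12}\cdot8\cdot\frac{108}5\cdot512\\
&=\frac{464000}9-\frac{105192}5\equiv1-2\pmod{11}.
\end{align*}
By (\ref{sigma}), $d\equiv-10\equiv1\pmod{11}$.
\end{proof}

\begin{remark}
The residues cannot depend on the CM type, and this gives a check. For $p=13$ the type $\{1,2,3,4,5,7\}$ involves six other kinds of edges, and for $p=11$ the type $\{1,6,7,8,9\}$ involves eight. The same computation with these types again gives $10$ and $1$.
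\end{remark}

\begin{corollary}
Part {\rm(ii)} of the Main Theorem holds.
\end{corollary}

\begin{proof}
We have $595=35\cdot17=11\cdot54+1=13\cdot45+10$. The claim follows from Propositions \ref{div35}, \ref{mod13} and \ref{mod11}.
\end{proof}

\end{document}
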